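# The half-temperature law of AdS black holes at finite Newton constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble-averaged free energy of an AdS black hole exceeds the Gibbs free energy by T/2 as G → 0 at a Gaussian saddle, and by T/4 at a critical point. Both statements are asymptotic. We prove estimates for the correction Δ = (⟨F⟩ − F_Gibbs)/T that hold at every G. For Kerr-AdS black holes averaged over the horizon radius, c ≤ Δ ≤ C[1 + log⁺(P_c/P)] with absolute constants. If the states are weighted by thermodynamic length instead, the half-temperature law has no exceptional points. For all Kerr-Newman-AdS black holes, Δ → 1/2 as G → 0, including at critical points, and ∫|Δ − 1/2| dG/G over all G is bounded by one constant on the whole phase diagram. The signed integral obeys an exact sum rule, which in turn singles out this measure. The result extends to charged AdS black holes in every dimension above three.

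## 1 Introduction

Black holes in AdS spacetime have a phase structure much like that of ordinary matter. It includes the Hawking-Page transition [1] and, at fixed charge or angular momentum, a first-order line ending at a critical point [2, 3]. These phases are saddles of the Euclidean path integral [4]. Geometries with a conical singularity at the horizon interpolate between the saddles and form a free energy landscape [5].

Cheng, Liu and Wei [6] proposed averaging over this landscape with the weight given by the Euclidean action. Cheng, Pan, Xu and Yang [7] applied the proposal to Kerr-AdS and argued from a Gaussian approximation that

$$\langle F\rangle=F_{\rm Gibbs}+\frac T2+\cdots \tag{1.1}$$

for every AdS black hole. The associated one-loop thermodynamics was developed in [8].

The closest later work is by Anand and Cheng [9]. For a smooth nonvanishing measure, they showed that a unique interior minimum of order p contributes T/p, so (1.1) fails at a critical point. They also obtained the critical scaling function and treated several collective variables. Lee, Lee and Thakur [10] studied the complex saddles and Fisher zeros of the Kerr-Newman-AdS integral. Both papers note that the measure is not uniquely determined.

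The results on ⟨F⟩ in [6–9] are numerical or asymptotic in G. The expansion (1.1) is not uniform near coexistence, criticality or extremality. In this paper we control the full integral, uniformly in all parameters. Writing Δ = (⟨F⟩ − F_Gibbs)/T, we prove the following.

1. For the Kerr-AdS average of [7], Δ has upper and lower bounds valid for all G and T (Claim 1).
2. With the thermodynamic length measure $\sqrt{|dT_{\rm H}\,dS|}$, the value 1/2 is the limit at every point of the phase diagram. Moreover
$$\int_0^\infty\Big|\Delta-\frac12\Big|\frac{dG}{G}\le C, \tag{1.2}$$
where C is independent of temperature, spin, charge and pressure (Claim 2).
3. The signed integral equals −½ log 6 for a generic four-dimensional black hole (Claim 3).
4. Any measure obeying (1.2) is comparable to thermodynamic length on the dominant states, and a temperature-independent sum rule forces it to be proportional (Claim 4).

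The measure itself is not new. It is the length element of Weinhold's metric [11], and it is analogous to Jeffreys' prior [12], which can restore regular asymptotics in singular statistical models [13]. The same square root of a second derivative gives uniform upper bounds for oscillatory integrals [14]. For a convex landscape with Lebesgue measure, Δ ≤ 1 is Fradelizi's inequality [15]. Here the landscapes are not convex, and we need lower bounds and control of the total variation as well.

Sec. 2 describes the landscapes. Sec. 3 defines the average and proves two lemmas. Sec. 4 contains the four claims, and Sec. 5 discusses them. Appendix A checks that the black holes satisfy our hypotheses.

## 2 Thermodynamics and free energy landscape

### 2.1 Thermodynamics of the Kerr-Newman-AdS black hole

We set the AdS radius to one, so that G = G_N/L². Put x = GS/π, m = GM and j = GJ, and let q be the charge in the same geometric units. As in [7, 9], G is varied at fixed T, j and q. The mass formula [3] is

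$$4m^2=R(x)=x^3+2x^2+c_1x+c_0+\frac{c_{-1}}x, \tag{2.1}$$

$$c_1=1+2q^2,\qquad c_0=2q^2+4j^2,\qquad c_{-1}=q^4+4j^2 .$$

The Hawking temperature is T_H = m′/π. The function R is convex, and its minimum x_e is the extremal black hole, with x_e = 0 when j = q = 0. Following [9, 10], the states are the outer horizons x ∈ X = [x_e, ∞).

We will use

$$m''=\frac{W}{8R^{3/2}},\qquad W=2RR''-R'^2,\qquad W'=12R\Big(1-\frac{c_{-1}}{x^4}\Big). \tag{2.2}$$

Thus W first decreases and then increases, and it has at most two positive zeros counted with multiplicity.

For Kerr-AdS (q = 0, j > 0) we have P/P_c = j/j_c, where j_c is a numerical constant. The horizon radius is r = x(1+x)/(2m), so

$$r^2=\frac{x^3(1+x)}{x^2(1+x)+4j^2},\qquad \frac12\le\frac{xr'}{r}\le2 . \tag{2.3}$$

The inequalities follow by logarithmic differentiation.

### 2.2 Free energy landscape

At ensemble temperature T > 0, the conical geometry has action I_E = F_gen/T with F_gen = M − TS [5, 7, 10]. The Gibbs free energy of the dominant phase is the minimum of F_gen. With τ = πT, define

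$$h(x)=G\,(F_{\rm gen}-F_{\rm Gibbs})=m(x)-\tau x-\min_X(m-\tau x). \tag{2.4}$$

Then h ≥ 0 and h″ = m″. We write x₀ for any zero of h.

To treat other black holes at the same time, we isolate the properties of m that matter. Let m be continuous on X and analytic at its positive points, with m/x → ∞. Assume that either x_e = 0 or m′(x_e) = 0. We call m **regular of order N** if the following hold.

- **(R1)** The pair (x, m) satisfies a nontrivial polynomial equation of degree at most N.
- **(R2)** $x^2m''=\omega(x)\sum_{k=0}^Np_kx^{k/n}$, where n ≤ N is a positive integer, ω > 0 and |xω′| ≤ Nω.
- **(R3)** The envelope $\Lambda=\omega\sum_k|p_k|x^{k/n}$ obeys 0 ≤ xm′ ≤ NΛ, and Λ(y) ≤ N(y/x)^{1/N}Λ(x) for x_e < y ≤ x.

Appendix A shows that all Kerr-Newman-AdS black holes are regular of one common order. The same holds for Reissner-Nordström-AdS black holes in each spacetime dimension d + 1 ≥ 4.

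Below, ≲ and ≍ hide constants that depend only on N. The conditions give

$$x^2|m''|\le\Lambda,\qquad \Lambda(2x)\asymp\Lambda(x),\qquad \int_{x_e}^b\Lambda^\gamma\,\frac{dx}x\lesssim\Lambda(b)^\gamma\quad(\gamma=\tfrac12,1). \tag{2.5}$$

By (R2), h″ has at most N zeros. Hence every sublevel set {h ≤ E} consists of at most N + 2 compact intervals. If x₀ > 0, then x₀ is an interior point of X and h′(x₀) = 0.

## 3 Ensemble average

### 3.1 The measure and the averaged free energy

Let ν be a measure on X that is independent of G and T. Put ε = GT and V_ν(E) = ν{h ≤ E}. Averaging F_gen with the weight $e^{-I_{\rm E}}d\nu$ gives

$$\Delta=\frac{\langle h\rangle}{\epsilon}=\epsilon\,\partial_\epsilon\log\mathcal Z,\qquad \mathcal Z(\epsilon)=\int_Xe^{-h/\epsilon}d\nu=\int_0^\infty V_\nu(\epsilon t)\,e^{-t}dt . \tag{3.1}$$

We consider two measures. The first is dν = dr, as in [7]. The second is

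$$d\ell=\sqrt{|m''|}\,dx=\sqrt{G\,|dT_{\rm H}\,dS|}. \tag{3.2}$$

It is positive almost everywhere and does not depend on how the states are parametrized.

### 3.2 Estimates beyond the Gaussian approximation

The first lemma converts the growth of V_ν into bounds on Δ.

**Lemma 1.** *If V_ν(2E) ≤ ΓV_ν(E) for all E, then Δ ≤ 2 log Γ. If V_ν(AE) ≥ 2V_ν(E) for all E, with A > 1, then Δ ≥ (log 2)/(A − 1).*

**Proof.** By (3.1), the two hypotheses give 𝒵(2ε) ≤ Γ𝒵(ε) and 𝒵(ε/A) ≤ 𝒵(ε)/2 respectively. Jensen's inequality gives

$$\frac{\mathcal Z(2\epsilon)}{\mathcal Z(\epsilon)}=\langle e^{h/2\epsilon}\rangle\ge e^{\Delta/2},\qquad \frac{\mathcal Z(\epsilon/A)}{\mathcal Z(\epsilon)}=\langle e^{-(A-1)h/\epsilon}\rangle\ge e^{-(A-1)\Delta}. \qquad\square$$

The second lemma replaces the quadratic expansion at a saddle. Call D = [a, b] ⊂ X *short* if 0 < a < b ≤ 2a, and write w_D = max_D |m″|.

**Lemma 2.** *Let m be regular of order N and let D be short.*

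*(a) $\ell(D)\asymp|D|\sqrt{w_D}$, and $|D|^2w_D\lesssim\max_Dh$.*

*(b) If b = 2a, then $b^2w_D\asymp\Lambda(b)$.*

*(c) For t ≥ 1 and D_t = [a, a + t|D|], we have $w_{D_t}\le C_{N,t}\,w_D$.*

**Proof.** Put ξ = (x/a)^{1/n}. On D, both ω/x² and dξ/dx vary by a bounded ratio. The sum in (R2) is a polynomial Π(ξ) of degree at most N.

On an interval of length λ, Markov's inequality [16] states that max|Π′| ≤ 2N² max|Π|/λ. So |Π| is at least half its maximum on a subinterval of length λ/(4N²). Hence D contains an interval [α, β] with β − α ≳ |D|, on which m″ has one sign and |m″| ≳ w_D.

This gives the lower bound on ℓ(D), and the upper bound is immediate. Since h ≥ 0, it also gives

$$2\max_Dh\ \ge\ \Big|h(\alpha)-2h\big(\tfrac{\alpha+\beta}2\big)+h(\beta)\Big|\ \gtrsim\ |D|^2w_D .$$

Parts (b) and (c) follow from the equivalence of norms on polynomials of degree at most N. For (b), compare the maximum on [1, 2^{1/n}] with the sum of the moduli of the coefficients. For (c), the ξ-image of D_t has the same left endpoint as that of D and at most t times its length. □

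## 4 Corrections to black hole thermodynamics at finite G

### 4.1 The Kerr-AdS average over the horizon radius

We begin with the quantity studied in [7].

**Claim 1.** *There are absolute constants c, C > 0 such that, for Kerr-AdS with dν = dr and all G, T, J, P > 0,*

$$c\,T\le\langle F\rangle-F_{\rm Gibbs}\le C\,T\,\big[1+\log^+(P_c/P)\big].$$

**Proof.** Write V = V_ν. Integrating (2.3) gives, for any interval in X,

$$\nu([a,b])\asymp r(b)\,\frac{b-a}b . \tag{4.1}$$

*Lower bound.* Take a component of {h ≤ E} of largest measure. If it is not short, replace it by [b/2, b], where b is its right endpoint. By (4.1), the resulting short interval D = [a, b] has ν(D) ≳ V(E).

At some point of D we have |h′| ≤ E/|D|. Lemma 2(a, c) and Taylor's theorem then give h ≤ A_tE on D_t, where A_t depends only on t. By (2.3) and |D| ≤ a,

$$\nu(D_t)\ge\tfrac12r(a)\log\Big(1+\frac{t|D|}a\Big)\ge\tfrac12r(a)\frac{|D|}a\log(1+t)\gtrsim V(E)\log(1+t).$$

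For a large fixed t we get V(A_tE) ≥ 2V(E), and Lemma 1 applies.

*Upper bound.* By Lemma 1, it suffices to prove

$$\nu(D)\le C(1+1/j)^C\,V(E) \tag{4.2}$$

for each component D = [a, b] of {h ≤ 2E} with a < b. Let D\* be the smallest interval containing D and x₀, and let x̄ = max(b, x₀).

*Case 1: h is convex on D\*.* Then x₀ ∈ D, and the interval (D + x₀)/2 lies in {h ≤ E}. It has half the length of D and its right endpoint lies in [b/2, b]. So (4.2) follows from (4.1).

In the remaining cases, m″ is negative somewhere in D\*. By (A.2) with q = 0, this requires j < 1/10 and min(a, x₀) < 1/3. For such j we have x_e ≍ j. As x → ∞ we also have m ∼ x^{3/2}/2 and m′ ∼ 3x^{1/2}/4, uniformly in j. Fix a sufficiently large absolute constant Y.

*Case 2: x̄ ≥ Y.* We first show that E ≳ x̄^{3/2}.

- If x̄ = x₀, then a < 1/3, and 2E ≥ h(a) ≥ m′(x₀)(x₀ − 1/3) − m(x₀) ≳ x̄^{3/2}.
- If x̄ = b and a < 1/3, then [b/2, b] ⊂ D. Lemma 2(a, b) and (A.3) give E ≳ Λ(b) ≍ x̄^{3/2}.
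- If x̄ = b and x₀ < 1/3, then h(1) ≥ 0 forces τ ≲ 1. So 2E ≥ m(b) − m(1) − τb ≳ x̄^{3/2}.

For x ≥ x₀ we have h(x) ≤ m(x) − m(x₀). Also m′ ≲ x^{−1/2} + x^{1/2}, by (R3) and (A.3). Hence h ≲ θ^{1/2}x̄^{3/2} on [x₀, x₀ + θx̄] for 0 < θ < 1. For a small absolute θ, this interval lies in {h ≤ E}. By (2.3) and (4.1), its measure is ≳ r(x̄) ≥ ν(D).

*Case 3: x̄ < Y.* Write f ⪯ g for f ≤ Cj^{−C}g. On [x_e, Y], the functions r′, R and ω/x² vary by ratios ⪯ 1. The proof of Lemma 2(a) therefore applies to every subinterval, with ⪯ in place of ≲.

Let w and H be the maxima of |m″| and h on D\*. Then |D\*|²w ⪯ H. Since h ≤ w(x − x₀)²/2 on D\*, the set {h ≤ E} has length at least min(|D\*|, √(2E/w)). As |D| ≤ |D\*|, it remains to show that

$$|D|^2w\preceq E. \tag{4.3}$$

This is immediate if H ≤ 4E. Otherwise, h attains the value H at a local maximum y between x₀ and D. Let x₁ minimize h on D. Because h′(x_e) < 0, the point x₁ is an interior local minimum.

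Thus W(y) ≤ 0 ≤ W(x₁). Since W first decreases and then increases, W ≤ W(x₁) between y and x₁. Taylor's theorem at x₁ gives

$$H/2\le h(y)-h(x_1)\preceq|D^*|^2\,m''(x_1).$$

Therefore w ⪯ m″(x₁) ≤ w_D. Lemma 2(a) on D now gives (4.3), and hence (4.2). □

### 4.2 A universal half-temperature law

For the measure dr, Δ tends to 1/4 at the critical point [9], so the integral in (1.2) diverges there. Thermodynamic length removes this exception and also the logarithm in Claim 1.

**Claim 2.** *Let m be regular of order N and let ν = ℓ. There are constants c, C > 0, depending only on N, such that for every T > 0:*

*(i) c ≤ Δ ≤ C for all G > 0;*

*(ii) $\int_0^\infty|\Delta-\frac12|\,dG/G\le C$;*

*(iii) Δ → 1/2 both as G → 0 and as G → ∞.*

*For Kerr-Newman-AdS black holes the constants are absolute.*

No assumption is made on the number of minima, on their order, or on their distance from the endpoint of X.

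**Proof.** Write V = V_ℓ and v(E) = V(E)/√E.

*Step 1: v ≲ 1.* Let D = [a, b] be a component of {h ≤ E}. If D is short, Lemma 2(a) gives ℓ(D) ≲ √E. Otherwise [b/2, b] ⊂ D, and Lemma 2(a, b) gives Λ(b) ≲ E. By (2.5),

$$\ell(D)\le\int_{x_e}^b\sqrt\Lambda\,\frac{dx}x\lesssim\sqrt{\Lambda(b)}\lesssim\sqrt E .$$

There are at most N + 2 components, so V(E) ≲ √E.

*Step 2: v ≳ 1.* Let b be the first point to the right of x₀ with h(b) = E. Then D = [x₀, b] lies in {h ≤ E}.

If b ≤ 2x₀, then h′(x₀) = 0, and Lemma 2(a) gives E ≤ |D|²w_D/2 ≲ ℓ(D)².

If b > 2x₀, then (R3), (2.5) and Lemma 2(a, b) give

$$E\le m(b)-m(x_0)\lesssim\int_{x_e}^b\Lambda\,\frac{dx}x\lesssim\Lambda(b)\lesssim\ell([b/2,b])^2 .$$

In both cases V(E) ≳ √E.

Steps 1 and 2 give V(2E) ≲ V(E), and V(AE) ≥ 2V(E) for some A depending only on N. Lemma 1 proves (i).

*Step 3: the total variation of v is ≲ 1.* Define

$$\varrho=\frac{h\,h''}{h'^2}.$$

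By (R1), the graph of m lies on an irreducible algebraic curve of degree at most N. On this curve, h′, h″ and ϱ′ are rational functions of (x, m) whose degrees are bounded in terms of N. By Bézout's theorem, each either vanishes identically or has a bounded number of zeros, whatever the values of the coefficients. Only ϱ′ can vanish identically.

Cutting at the isolated zeros divides X into a bounded number of intervals X_i. On each of them, h is strictly monotone and |ϱ| is monotone. Let h range over (E₁, E₂) on X_i, and put

$$V_i(E)=\ell\big(X_i\cap\{h\le E\}\big),\qquad v_i=V_i/\sqrt E .$$

The continuous function v_i vanishes for E ≤ E₁ and decreases for E ≥ E₂. Between these values we regard ϱ as a function of E = h. Then

$$V_i'=\frac{\sqrt{|h''|}}{|h'|}=\sqrt{\frac{|\varrho|}{E}}, \tag{4.4}$$

and consequently

$$\frac{d}{dE}\big(2E^{3/2}v_i'\big)=\frac d{dE}\Big(2\sqrt{E|\varrho|}-V_i\Big)=2\sqrt E\,\frac{d\sqrt{|\varrho|}}{dE}.$$

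The right side has a fixed sign, so v_i′ changes sign at most once in (E₁, E₂). Thus v_i has at most four monotone pieces. Since 0 ≤ v_i ≤ v ≲ 1, its total variation is ≲ 1. Summing over i proves the step.

In particular, the limits v(0) and v(∞) exist. They are positive by Step 2.

*Step 4: passage to Δ.* By (3.1),

$$z(\epsilon):=\frac{\mathcal Z(\epsilon)}{\sqrt\epsilon}=\int_0^\infty v(\epsilon t)\,t^{1/2}e^{-t}dt,\qquad \Delta-\frac12=\epsilon\,\partial_\epsilon\log z . \tag{4.5}$$

Steps 1 and 2 give z ≍ 1. Each function ε ↦ v(εt) has the same total variation as v, so z has total variation ≲ 1. Since dG/G = dε/ε,

$$\int_0^\infty\Big|\Delta-\frac12\Big|\frac{dG}G=\int_0^\infty\frac{|z'|}{z}\,d\epsilon\lesssim1 .$$

This is (ii). Finally, integration by parts in ⟨h⟩ gives

$$\Delta=\frac{\int_0^\infty v(\epsilon t)\,(t-1)\,t^{1/2}e^{-t}dt}{\int_0^\infty v(\epsilon t)\,t^{1/2}e^{-t}dt}.$$

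As ε → 0 or ε → ∞, dominated convergence sends this ratio to Γ(5/2)/Γ(3/2) − 1 = 1/2. This is (iii). □

Part (ii) is the finite-G form of (1.1). For each state of the bath and each δ > 0,

$$\Big|\langle F\rangle-F_{\rm Gibbs}-\frac T2\Big|\le\delta\,T$$

holds for all G outside a set of logarithmic measure at most C/δ. The location of that set depends on T, j and q, but the bound on its size does not.

### 4.3 An exact sum rule

The signed deviation can be evaluated exactly. Since m is algebraic, on each side of a global minimum we have h ∼ A|x − x₀|^p for some p > 0. An interior minimum has two sides, and a minimum at x = 0 has one. Similarly m ∼ A′x^{p_∞} at infinity, with p_∞ > 1.

**Claim 3.** *Under the hypotheses of Claim 2,*

$$\Sigma:=\int_0^\infty\Big(\Delta-\frac12\Big)\frac{dG}G=\log\frac{\sqrt{1-1/p_\infty}}{\sum_{\rm sides}\sqrt{|1-1/p|}}, \tag{4.6}$$

*where the sum runs over all sides of all global minima.*

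**Proof.** By (4.5), Σ = log[v(∞)/v(0)]. The Puiseux expansion of h can be differentiated term by term, so ϱ → 1 − 1/p on a side with exponent p. By (4.4), that side contributes 2√|1 − 1/p| to v(0). The same argument at infinity gives v(∞) = 2√(1 − 1/p_∞). □

In four dimensions p_∞ = 3/2. By (2.2), h′ has at most three positive zeros counted with multiplicity. The possibilities are therefore as follows.

| Global minima | Exponents p | Σ |
|---|---|---|
| One nondegenerate black hole | 2, 2 | −½ log 6 |
| Small/large coexistence | 2, 2, 2, 2 | −½ log 24 |
| Critical point | 4, 4 | −½ log 9 |
| Thermal AdS (j = q = 0) | ½ | −½ log 3 |
| Hawking-Page point (j = q = 0) | ½, 2, 2 | −log[√3(1 + √2)] |

For Reissner-Nordström-AdS in d + 1 dimensions, p_∞ = d/(d − 1), and the generic value is −½ log(2d).

Every entry in the table is nonzero. So Δ is never identically 1/2, and the bound in Claim 2(ii) cannot be replaced by one that tends to zero anywhere on the phase diagram.

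### 4.4 The choice of measure and the corrected thermodynamics

We now show that Claims 2 and 3 force the choice (3.2). Call T *generic* if h has a unique zero x₀(T), which is interior and nondegenerate.

**Claim 4.** *Let dν = ρ dx be independent of G and T, with 𝒵 finite for all G and T. Suppose that at each generic T, the density ρ is continuous and positive at x₀(T), and the integral defining Σ converges. Then*

$$\Sigma(T)={\rm const}-\log\frac{\rho(x_0)}{\sqrt{m''(x_0)}}\qquad\text{for generic }T .$$

*Hence, if (1.2) holds uniformly in T, then ρ/√m″ is bounded above and below on the states x₀(T). If Σ is the same for all generic T, then ρ is proportional to √m″ on these states.*

**Proof.** Put z_T(ε) = 𝒵_T(ε)/√ε. Convergence of Σ means that z_T has finite positive limits at 0 and ∞, and then Σ = log[z_T(∞)/z_T(0)]. Laplace's method gives

$$z_T(0)=\sqrt{2\pi}\,\frac{\rho(x_0)}{\sqrt{m''(x_0)}} .$$

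It remains to show that z_T(∞) does not depend on T. Since m/x → ∞, we have h_{T′}/h_T → 1 at infinity. For each δ ∈ (0, 1) there is therefore a constant C_δ with h_{T′} ≥ (1 − δ)h_T − C_δ on X. Thus

$$\mathcal Z_{T'}(\epsilon)\le e^{C_\delta/\epsilon}\,\mathcal Z_T\big(\epsilon/(1-\delta)\big).$$

Letting ε → ∞ and then δ → 0 gives z_{T′}(∞) ≤ z_T(∞). Exchanging T and T′ gives equality. □

The same measure controls the thermodynamic potential −T log Z. Normalize the partition function as

$$Z=\int_X\sqrt{\frac{|dT_{\rm H}\,dS|}{2\pi T}}\;e^{-I_{\rm E}}=\frac{z(GT)}{\sqrt{2\pi}}\,e^{-F_{\rm Gibbs}/T}.$$

Since z ≍ 1, for all G, T, J, Q and P we have

$$\big|-T\log Z-F_{\rm Gibbs}\big|\le C\,T. \tag{4.7}$$

At generic T, z(0) = √(2π), so the difference in (4.7) tends to zero as G → 0. The Gaussian effective action of [8] is singular where the Hessian vanishes. In contrast, (4.7) remains valid at the critical point.

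## 5 Conclusion and discussion

We have replaced the asymptotic law (1.1) by estimates that hold at every Newton constant. For the horizon-radius average of Kerr-AdS, the correction lies between fixed multiples of T, up to a logarithm of the pressure. For the thermodynamic length measure, the total deviation from T/2 is bounded by one constant across the Kerr-Newman-AdS phase diagram, and its signed integral is known exactly.

These results are consistent with the T/p law of [9], which assumes a density that does not vanish at the saddle. Near a minimum of order p, the density (3.2) vanishes like |x − x₀|^{p/2−1}, and this restores the value 1/2. The order of the saddle then appears in the sum rule (4.6).

There are three limitations.

- The constants c and C are proved to exist but are not evaluated.
- The claims concern the reduced integral over conical geometries, which is not expected to describe gravity when G is large. Their physical content is their uniformity at small G, where they cover the critical, coexistence and near-extremal regimes together.
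- Claim 4 characterizes thermodynamic length within the reduced theory. It does not derive this measure from the full gravitational path integral.

A natural next problem is to let the spin and charge fluctuate, with the volume form of Weinhold's metric as the measure. Lemma 2 is one-dimensional, so that case needs a new argument.

## A Regularity of the mass functions

**Kerr-Newman-AdS.** Condition (R1) is (2.1). On X we have R′ ≥ 0, which reads

$$c_{-1}\le3x^4+4x^3+c_1x^2,\qquad\text{equivalently}\qquad (q^2-x^2)^2+4j^2\le(x+2x^2)^2. \tag{A.1}$$

In particular q² ≤ x + 3x². Put B = x(1 + x)². By (A.1), every nonconstant term of R is ≲ B, and R ≍ B + j². All implied constants in this part are absolute.

Expanding (2.2) gives

$$\begin{aligned}x^2W={}&3x^6+8x^5+6c_1x^4+12c_0x^3+(22c_{-1}+8c_0-c_1^2)x^2\\&+24c_{-1}x+6c_{-1}c_1+\frac{4c_{-1}c_0}x+\frac{3c_{-1}^2}{x^2}.\end{aligned} \tag{A.2}$$

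So (R2) holds with n = 1, a polynomial of degree 8, and ω = 1/(8x²R^{3/2}). Here |xω′/ω| ≤ 13/2.

For q = 0, the only coefficient in (A.2) that can be negative is that of x², which equals 120j² − 1. Thus m″ < 0 requires 120j² < 1 and 3x⁴ + 8x³ + 6x² < 1, that is, x < 1/3. This was used in Claim 1.

Let 𝓔 be the sum of the moduli of the nine terms in (A.2), so that Λ = 𝓔/(8R^{3/2}). Each term is built from products of two terms of R, at least one of them nonconstant. Hence 𝓔 ≲ BR.

For the reverse inequality, note that

$$BR\asymp x^2+x^6+j^2x+j^2x^3 .$$

The last three terms are ≲ 𝓔 by inspection. For the first, c₁ ≥ 1 gives

$$x^2\le c_1^2x^2\le\mathcal E+(22c_{-1}+8c_0)x^2 .$$

Now $c_0\le c_{-1}+2\sqrt{c_{-1}}$, and

$$2c_{-1}x^2\le\frac{c_{-1}^2}{x^2}+x^6\le\mathcal E,\qquad 2\sqrt{c_{-1}}\,x^2\le c_{-1}+x^4\le\mathcal E .$$

So x² ≲ 𝓔. Therefore 𝓔 ≍ BR, and

$$\Lambda\asymp\frac B{\sqrt{B+j^2}}. \tag{A.3}$$

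Both B/x and B/(B + j²) are nondecreasing. Hence Λ(y) ≲ (y/x)^{1/2}Λ(x) for y ≤ x. Finally,

$$0\le xm'=\frac{xR'}{4\sqrt R}\lesssim\frac B{\sqrt R}\asymp\Lambda .$$

This proves (R3), with an order N that is independent of j and q.

**Reissner-Nordström-AdS in d + 1 ≥ 4 dimensions.** After constant rescalings, the mass function [2] is

$$m=x^\alpha+q^2x^{-\alpha}+x^p,\qquad \alpha=\frac{d-2}{d-1},\qquad p=\frac d{d-1}.$$

It is algebraic, with degree bounded in terms of d, and

$$x^2m''=\alpha(\alpha-1)x^\alpha+\alpha(\alpha+1)q^2x^{-\alpha}+p(p-1)x^p .$$

So (R2) holds with n = d − 1 and ω = x^{−α}. On X, the inequality m′ ≥ 0 gives q²x^{−α} ≲ x^α + x^p. Hence Λ ≍ x^α + x^p, and (R3) follows with constants depending only on d.
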